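\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\Alc}{\mathfrak{A}}
\newcommand{\on}{\operatorname}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\dist}{\on{dist}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ol}{\overline}
\newcommand{\hh}{\tfrac{1}{2}}

\begin{document}

\title{A direct proof of convexity for twisted conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meinrenken showed that products of twisted conjugacy classes in a compact, simply connected Lie group are governed by a convex polytope, and deduced this from a convexity and connectedness theorem for twisted group-valued moment maps. We give a short proof of both results by studying the distance from a generic point to the moment image. The proof uses no cross-sections, no symplectic normal forms, and no earlier convexity theorem. For products of conjugacy classes, it does not even require a 2-form.
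\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a compact, simply connected Lie group with Lie algebra $\g$, and let $\t$ be the Lie algebra of a maximal torus. The conjugacy classes of $G$ are labeled by the points of an alcove in $\t$, and one may ask which $r$-tuples of labels come from elements with $g_1\cdots g_r=e$. For $\on{SU}(n)$, this asks how the spectrum of a product is constrained by the spectra of its factors. Meinrenken-Woodward \cite{MW} proved that these $r$-tuples form a convex polytope, in analogy with Kirwan's theorem \cite{Ki2} for sums of adjoint orbits. Inequalities for the polytope are given in Teleman-Woodward \cite{TW}.

In \cite{Me}, Meinrenken extended this convexity result to the twisted conjugation actions
\[ \Ad^{(\kappa)}_k(g)=k\,g\,\kappa(k)^{-1}, \]
where $\kappa$ is a diagram automorphism of $G$. The orbits are now labeled by an alcove $\Alc^{(\kappa)}$ in the fixed subspace $\t^\kappa$. We write $\Co^{(\kappa)}_\xi$ for the orbit of $\exp\xi$, and $q^{(\kappa)}\colon G\to\Alc^{(\kappa)}$ for the map sending an element to its label. The purpose of this note is to give a simpler proof of the two main results of \cite{Me}.

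\begin{theorem}[Meinrenken]\label{th:products}
For diagram automorphisms $\kappa_1,\ldots,\kappa_r$ of $G$ satisfying $\kappa_r\circ\cdots\circ\kappa_1=1$, the set
\begin{equation}\label{eq:products}
\big\{(\xi_1,\ldots,\xi_r)\in\Alc^{(\kappa_1)}\times\cdots\times\Alc^{(\kappa_r)}\ \big|\ e\in\Co^{(\kappa_1)}_{\xi_1}\cdots\Co^{(\kappa_r)}_{\xi_r}\big\}
\end{equation}
is a convex polytope.
\end{theorem}

\begin{theorem}[Meinrenken]\label{th:qham}
Suppose $\Phi\colon M\to G$ is the $\kappa$-twisted moment map of a compact, connected q-Hamiltonian $G$-space. Then $\Phi$ has connected fibers, and $q^{(\kappa)}(\Phi(M))$ is a convex polytope.
\end{theorem}

The proof in \cite{Me} constructs slices and cross-sections, analyzes the principal stratum, and shows that there is a connected principal cross-section. It then applies the convexity theorem of Lerman-Meinrenken-Tolman-Woodward \cite{LMTW} for non-compact Hamiltonian torus spaces. Theorem \ref{th:products} requires in addition the q-Hamiltonian structure on a moduli space of flat connections.

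We use none of this, nor do we assume the untwisted theorem. Both results will follow from one property of $\Phi$: the 1-form $\zeta\cdot\dd\Phi\,\Phi^{-1}$ and the generating vector field $\zeta_M$ have comparable lengths, for all $\zeta\in\g$. This takes a few lines to check in either setting (Section \ref{sec:moment}). It implies that the pre-image of a ball with generic center is connected (Section \ref{sec:connected}). Hence the nearest point map onto $q^{(\kappa)}(\Phi(M))$ is single-valued and is piecewise an orthogonal projection, which gives convexity and polyhedrality at once (Section \ref{sec:convex}). Besides the standard description of the alcove, we quote only textbook facts. The main ones are the Morse lemma with parameters, the linearization of a torus action at a fixed point, and the finiteness of the set of stabilizers of a torus acting on a compact manifold.

Several of the ideas have earlier sources. Proving convexity by Morse theory for the distance to the moment image is Kirwan's strategy \cite{Ki2}, and Lemma \ref{lem:critical} is a version of her minimal degeneracy \cite{Ki1}. The passage from even indices to connectedness goes back to Atiyah \cite{At}, and Lemma \ref{lem:flats} adapts an observation of Guillemin-Sternberg \cite{GS}. The closest precedent for Section \ref{sec:connected} is the work of Bott-Tolman-Weitsman \cite{BTW}, who used the same spaces of broken geodesics, with $\kappa=1$ and base point $e$, to prove Kirwan surjectivity. Our choice of a generic base point reduces the local analysis to the single estimate \eqref{eq:estimate}. That a non-expansive nearest point map has convex image is due to Phelps \cite{Ph}. For $\g^*$-valued moment maps without a closed 2-form, see Guillemin-Ginzburg-Karshon \cite{GGK} and Hu-Wang \cite{HW}.

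\section{Twisted conjugation}
Fix a diagram automorphism $\kappa$, and an inner product $\cdot$ on $\g$ that is invariant under $G$ and $\kappa$. We abbreviate $\Alc=\Alc^{(\kappa)}$ and $q=q^{(\kappa)}$. The Maurer-Cartan forms are denoted $\theta^L,\theta^R$, and we use $\theta^R$ to trivialize $TG$.

\subsection{The alcove}
On a $G$-manifold $M$, put $\zeta_M(m)=\frac{\dd}{\dd t}\big|_{t=0}\exp(-t\zeta).m$, and let $\g_m=\{\zeta\mid\zeta_M(m)=0\}$. For twisted conjugation,
\[ \zeta_G(g)=(A_g-I)\zeta,\qquad \g_g=\ker(A_g-I), \]
where $A_g=\Ad_g\circ\,\kappa$ is an orthogonal transformation of $\g$. The alcove $\Alc$ is a compact convex polytope with non-empty interior in $\t^\kappa$, and has the following properties. See Mohrdieck-Wendt \cite[Sections 3 and 4]{MoW}, and Knop \cite[Section 4]{Kn} for non-simple groups.
\begin{enumerate}
\item[(A1)] The map $\xi\mapsto\Co^{(\kappa)}_\xi$ is a homeomorphism from $\Alc$ onto the orbit space.
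\item[(A2)] If $\xi\in\on{int}(\Alc)$, then $\g_{\exp\xi}=\t^\kappa$.
\item[(A3)] If $\lambda,\lambda'\in\t^\kappa$ are mirror images in the hyperplane spanned by a facet of $\Alc$, then $\exp\lambda$ and $\exp\lambda'$ lie in the same orbit.
\end{enumerate}
Call $a\in G$ \emph{regular} if $\g_a$ is abelian. By (A1) and (A2), regular elements are dense.

\subsection{Geodesics}
The inner product defines a bi-invariant metric on $G$, with geodesics $t\mapsto\exp(tb)h$. Thus $\dist(g,h)$ is the least value of $|b|$ with $g=\exp(b)h$. We will use the following form of the first variation formula.

\begin{lemma}\label{lem:variation}
Let $g,h\colon Y\to G$ and $b\colon Y\to\g$ be smooth maps with $g=\exp(b)h$. If $\zeta\in\g$ commutes with $b(y)$, then at the point $y$,
\[ \zeta\cdot\dd b=\zeta\cdot(g^*\theta^R-h^*\theta^R). \]
\end{lemma}
\begin{proof}
Pair $\zeta$ with the identity $g^*\theta^R=\int_0^1\Ad_{\exp(sb)}(\dd b)\,\dd s+\Ad_{\exp b}\,h^*\theta^R$.
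\end{proof}

\section{Maps of moment type}\label{sec:moment}
Let $M$ be a compact $G$-manifold with an invariant Riemannian metric, and let $\Phi\colon M\to G$ be smooth and equivariant for twisted conjugation. For $\zeta\in\g$ put
\[ \alpha_\zeta=\zeta\cdot\Phi^*\theta^R\in\Omega^1(M). \]
We write $f_1\lesssim f_2$ if $f_1\le Cf_2$ for a constant $C$, and $f_1\asymp f_2$ if also $f_2\lesssim f_1$. In this section, all expressions are evaluated at a point $m\in M$, we write $A=A_{\Phi(m)}$, and the constants are independent of $m$ and $\zeta$.

Equivariance gives $\alpha_\zeta(u_M)=\zeta\cdot(A-I)u$ for $u\in\g$. As a linear function of $u$, this has norm $|(A^{-1}-I)\zeta|=|(A-I)\zeta|$. Therefore
\begin{equation}\label{eq:automatic}
|(A-I)\zeta|\lesssim|\alpha_\zeta|.
\end{equation}

\begin{definition}
The equivariant map $\Phi$ is of \emph{moment type} if $|\alpha_\zeta|\asymp|\zeta_M|$.
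\end{definition}

\subsection{q-Hamiltonian spaces}
Following \cite{AMM,Me}, one calls $M$ a q-Hamiltonian $G$-space with $\kappa$-twisted moment map $\Phi$ if it carries an invariant 2-form $\omega$ such that
\begin{enumerate}
\item[(a)] $\dd\omega=-\frac1{12}\Phi^*(\theta^L\cdot[\theta^L,\theta^L])$,
\item[(b)] $\iota(\zeta_M)\omega=-\hh\Phi^*(\kappa(\zeta)\cdot\theta^L+\zeta\cdot\theta^R)$,
\item[(c)] $\ker\omega\cap\ker T\Phi=0$.
\end{enumerate}
Contracting (b) with $\zeta_M$ gives $|\kappa(\zeta)|=|\zeta|$, so it was no restriction to take the inner product $\kappa$-invariant. We will not need (a).

\begin{proposition}\label{prop:qham}
The twisted moment map of a compact q-Hamiltonian $G$-space is of moment type.
\end{proposition}
\begin{proof}
By (c) and compactness, $|v|\asymp|\iota(v)\omega|+|T\Phi(v)|$ for $v\in TM$. Take $v=\zeta_M$, and write (b) as $\iota(\zeta_M)\omega=-\alpha_\zeta-\hh\alpha_{(A-I)\zeta}$. Using $|\alpha_u|\lesssim|u|$ and then \eqref{eq:automatic}, we get
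\[ |\zeta_M|\asymp\big|\alpha_\zeta+\hh\alpha_{(A-I)\zeta}\big|+|(A-I)\zeta|
\asymp|\alpha_\zeta|+|(A-I)\zeta|\asymp|\alpha_\zeta|.\qedhere \]
\end{proof}

\subsection{Products of twisted conjugacy classes}
Consider $K=G^r$ with the diagram automorphism $\kappa=\kappa_1\times\cdots\times\kappa_r$, and with minus the Killing form as inner product. Its alcove is the product of the $\Alc^{(\kappa_i)}$.

\begin{proposition}\label{prop:products}
There are a compact, connected $K$-manifold $M$ and a map $\Phi\colon M\to K$ of moment type such that $q(\Phi(M))$ is the set \eqref{eq:products}.
\end{proposition}
\begin{proof}
Let $\sigma(k_1,\ldots,k_r)=(k_2,\ldots,k_r,k_1)$. The $\sigma$-twisted conjugacy class of the unit of $K$ is
\[ P=\{(k_1k_2^{-1},k_2k_3^{-1},\ldots,k_rk_1^{-1})\mid k\in K\}=\{g\in K\mid g_1\cdots g_r=e\}. \]
On the subgroup $H=\{k\mid\sigma(k)=\kappa(k)\}$, the $\sigma$-twisted and $\kappa$-twisted actions agree. We may therefore define
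\[ M=K\times_HP,\qquad\Phi([k,g])=\Ad_k^{(\kappa)}(g). \]
Then $M$ is compact and connected, and $q(\Phi(M))=q(P)$ is the set \eqref{eq:products}.

By equivariance, it suffices to compare $|\zeta_M|$ and $|\alpha_\zeta|$ at the points $m=[e,g]$, $g\in P$. Put $A'=\Ad_g\circ\,\sigma$. The projection to $K/H$, together with $\Phi$, embeds $M$ into $K/H\times K$. Since $H$ has Lie algebra $\ker(\sigma-\kappa)$, and $|(\sigma-\kappa)\zeta|=|(A'-A)\zeta|$, this shows
\[ |\zeta_M|\asymp|(A'-A)\zeta|+|(A-I)\zeta|. \]
On the other hand, $T_mM$ is spanned by the vectors $(A'-I)u\in T_gP$ and the vectors $u_M$, for $u\in\g^r$. On these, $\alpha_\zeta$ takes the values $\zeta\cdot(A'-I)u$ and $\zeta\cdot(A-I)u$. As $P$ is compact, it follows that
\[ |\alpha_\zeta|\asymp|(A'-I)\zeta|+|(A-I)\zeta|. \]
The two right hand sides are comparable, by the triangle inequality.
\end{proof}

\subsection{Flats}
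Let $\Phi\colon M\to G$ be of moment type. By a \emph{flat} we mean an affine subspace of $\t^\kappa$ of the form
\[ \lambda+(\g_m\cap\t^\kappa)^\perp,\qquad\text{where }\lambda\in\Alc,\quad\Phi(m)=\exp\lambda, \]
and the orthogonal complement is taken in $\t^\kappa$.

\begin{lemma}\label{lem:flats}
There are only finitely many flats.
\end{lemma}
\begin{proof}
The action of the torus $\exp(\t^\kappa)$ on $M$ has finitely many stabilizer algebras. Fix one of them, $\h$, and let $M^\h$ be the closed submanifold fixed by $\exp(\h)$. It is enough to show that $\lambda+\h^\perp$ is locally constant on the compact set
\[ \{(m,\lambda)\in M^\h\times\Alc\mid\Phi(m)=\exp\lambda\}. \]
Let $(m_0,\lambda_0)$ be in this set. For $m\in M^\h$ near $m_0$, write $\Phi(m)=\exp(b(m))\exp\lambda_0$ with $b(m)$ small. Since $\kappa$ fixes $\h$, equivariance shows that $\Phi(m)$ commutes with $\exp(\h)$, and so $[\h,b(m)]=0$. For $\zeta\in\h$, Lemma \ref{lem:variation} gives $\zeta\cdot\dd b=\alpha_\zeta$ on $M^\h$, and this vanishes because $\zeta_M$ does. Thus $b(m)\perp\h$ near $m_0$. For pairs $(m,\lambda)$ in our set close to $(m_0,\lambda_0)$, we conclude that $\lambda-\lambda_0=b(m)\in\h^\perp$.
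\end{proof}

\section{Connectedness properties}\label{sec:connected}

\subsection{Sublevel sets}
We need a mountain pass lemma that allows degenerate critical points. The \emph{index} of a critical point is the number of negative eigenvalues of the Hessian. Local minima need not be strict, and the empty set counts as connected.

\begin{lemma}\label{lem:sublevel}
Let $E\colon X\to[0,c)$ be a smooth function on a manifold, such that $X_t=\{E\le t\}$ is compact for all $t<c$. Suppose that each critical point is a local minimum or has index at least $2$. Then two points $x_0,x_1\in X_t$ that are joined by a path in $X$ lie in the same component of $X_t$.
\end{lemma}
\begin{proof}
Let $s$ be the infimum of all $s'\in[t,c)$ for which $x_0,x_1$ lie in one component of $X_{s'}$. A nested intersection of compact connected sets is connected, so they lie in one component of $X_s$. Suppose $s>t$. A path in $\{E<s\}$ stays in a lower sublevel set, so no such path joins $x_0$ to $x_1$. Hence $\{E<s\}$ is a disjoint union of open sets $U\ni x_0$ and $V\ni x_1$.

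The complement of $\ol U\cup\ol V$ in $X_s$ is the set of local minima of value $s$. It is closed, since by hypothesis it is also the set of critical points of value $s$ and index $0$. As $x_0,x_1$ lie in one component of $X_s$, there must be a point $x\in\ol U\cap\ol V$. It satisfies $E(x)=s$ and is not a local minimum. We obtain a contradiction by finding a neighborhood $W$ of $x$ such that $W\cap\{E<s\}$ is connected.

If $x$ is not critical, use $E$ as a coordinate. Otherwise its index is at least $2$, and the Morse lemma with parameters gives coordinates $(y,z)$ centered at $x$, with $y\in\R^2$, in which
\[ E=s-|y|^2+f(z),\qquad f(0)=0. \]
Take $W=\{|y|<2\delta\}\times D$, where $\delta$ is small and $D$ is a ball around $0$ on which $f<\delta^2$. Then $W\cap\{E<s\}$ contains the connected set $\{\delta\le|y|<2\delta\}\times D$, and each of its points is joined to this set by increasing $|y|$.
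\end{proof}

\subsection{Broken geodesics}
From now on, $M$ is compact and connected, and $\Phi\colon M\to G$ is of moment type. Fix a regular element $a\in G$, and $\epsilon>0$ such that $\exp$ embeds the $\epsilon$-ball in $\g$. Given $n\ge1$, let $X$ be the set of all $(m,b_1,\ldots,b_n)\in M\times\g^n$ with
\[ \Phi(m)=\exp(b_n)\cdots\exp(b_1)\,a,\qquad E:=\hh\sum_{i=1}^n|b_i|^2<\hh\epsilon^2. \]
Such a point describes a broken geodesic from $g_0=a$ to $g_n=\Phi(m)$, with vertices $g_i=\exp(b_i)g_{i-1}$. The variables $(m,g_1,\ldots,g_{n-1})$ identify $X$ with an open subset of $M\times G^{n-1}$, and we give it the product metric. The sets $X_t$ with $t<\hh\epsilon^2$ are compact. The stabilizer $G_a$ of $a$ under twisted conjugation acts on $X$, by the given action on $m$ and the adjoint action on the $b_i$, and it preserves $E$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:length}
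\dist(a,\Phi(m))^2\le2nE.
\end{equation}

\begin{lemma}\label{lem:estimate}
Uniformly on $X$, for fixed $n$,
\begin{equation}\label{eq:estimate}
\sum_i|b_i-b_n|+|(b_n)_M(m)|+|(A_a-I)b_n|\lesssim|\dd E|.
\end{equation}
In particular, every critical point of $E$ has the form $(m,b,\ldots,b)$ with $b\in\g_m\cap\g_a$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:variation} gives $b_i\cdot\dd b_i=b_i\cdot(g_i^*\theta^R-g_{i-1}^*\theta^R)$, and so
\[ \dd E=\sum_{i<n}(b_i-b_{i+1})\cdot g_i^*\theta^R+b_n\cdot\Phi^*\theta^R. \]
Thus $|\dd E|^2=\sum_{i<n}|b_i-b_{i+1}|^2+|\alpha_{b_n}(m)|^2$. Since $\Phi$ is of moment type, this bounds the first two terms of \eqref{eq:estimate}. For the third, write $A_{\Phi(m)}=RA_a$ with $R=\Ad_{\exp(b_n)\cdots\exp(b_1)}$. Then
\[ |(A_a-I)b_n|=|(A_{\Phi(m)}-R)b_n|\le|(A_{\Phi(m)}-I)b_n|+|(R-I)b_n|. \]
The first summand is $\lesssim|\alpha_{b_n}(m)|$ by \eqref{eq:automatic}. The second is $\lesssim\sum_i|b_i-b_n|$, because the $b_i$ are bounded and $(R-I)b_n$ is a smooth function on $\g^n$ that vanishes on the diagonal.
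\end{proof}

\begin{lemma}\label{lem:critical}
Each critical point of $E$ is a local minimum or has index at least $2$.
\end{lemma}
\begin{proof}
Let $x=(m,b,\ldots,b)$ be critical, and let $S\subseteq G_a$ be the closure of $\exp(\R b)$. This torus fixes $x$. It acts trivially on $\g_a$, since $a$ is regular. Write $T_xX=F\oplus N$, where $F$ consists of the $S$-fixed vectors and $N$ of the vectors with $S$-average zero. Invariant linear forms on $N$ vanish, so $F$ and $N$ are orthogonal for the Hessian.

We first show that the Hessian is non-degenerate on $N$. Suppose
\[ v=(\dot m,\dot b_1,\ldots,\dot b_n)\in N\subseteq T_mM\oplus\g^n \]
is in its kernel. Along a curve $(m(t),b_1(t),\ldots,b_n(t))$ in $X$ with initial velocity $v$, we have $|\dd E|=O(t^2)$. Hence all terms of \eqref{eq:estimate} are $O(t^2)$. The first and third terms give $\dot b_1=\cdots=\dot b_n\in\g_a$. The $\dot b_i$ are therefore $S$-fixed, and having average zero, they vanish. The second term now gives $|b_M(m(t))|=O(t^2)$. That is, the linearization of $b_M$ at $m$ annihilates $\dot m$. So $\dot m$ is $S$-fixed as well, and $v=0$.

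If the Hessian is not positive definite on $N$, it thus has a negative eigenspace in $N$. This is a real representation of a torus without non-zero fixed vectors, so its dimension is at least $2$.

Suppose then that the Hessian is positive definite on $N$. Choose $S$-equivariant coordinates $(z,y)\in F\oplus N$ centered at $x$. The $y$-derivative of $E$ at $(z,0)$ is an invariant linear form on $N$, hence zero. By Taylor's formula, $E(z,y)\ge E(z,0)$ near the origin. It remains to consider the points $(z,0)$, which are fixed by $S$. At these points $[b,b_i]=0$ and $b_M=0$, so Lemma \ref{lem:variation} gives
\[ \dd\sum_ib\cdot b_i=\sum_ib\cdot(g_i^*\theta^R-g_{i-1}^*\theta^R)=\alpha_b=0. \]
Consequently $\sum_ib\cdot(b_i-b)=0$ at $(z,0)$, for small $z$, and
\[ E(z,0)=E(x)+\hh\sum_i|b_i-b|^2\ge E(x).\qedhere \]
\end{proof}

Let $B(a,\rho)\subseteq G$ denote the closed ball of radius $\rho\ge0$ around $a$.

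\begin{proposition}\label{prop:balls}
If $a$ is regular, then $\Phi^{-1}(B(a,\rho))$ is connected.
\end{proposition}
\begin{proof}
Given $m_0,m_1$ in this set, join them by a smooth path $m_u$ in $M$, $0\le u\le1$. Let $\gamma_0,\gamma_1\colon[0,1]\to G$ be shortest geodesics from $a$ to $\Phi(m_0)$ and $\Phi(m_1)$. Since $G$ is simply connected, they extend to a piecewise smooth homotopy of paths $\gamma_u$ from $a$ to $\Phi(m_u)$. Let $\ell\ge\rho$ bound the speeds of all $\gamma_u$, and take $n>\ell^2/\epsilon^2$.

The points $m_u$ and the vertices $g_i=\gamma_u(i/n)$ define a path $x_u$ in $X$, because $E(x_u)\le\ell^2/(2n)<\hh\epsilon^2$. Its end points lie in $X_t$ for $t=\rho^2/(2n)$. By Lemmas \ref{lem:sublevel} and \ref{lem:critical}, they lie in one component of $X_t$. The image of this component in $M$ is connected, contains $m_0$ and $m_1$, and lies in $\Phi^{-1}(B(a,\rho))$ by \eqref{eq:length}.
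\end{proof}

\section{Convexity properties}\label{sec:convex}
Consider the compact set
\[ \Delta=q(\Phi(M))=\{\lambda\in\Alc\mid\exp\lambda\in\Phi(M)\}. \]

\begin{proposition}\label{prop:nearest}
Every $\xi\in\on{int}(\Alc)$ has a unique nearest point $p(\xi)$ in $\Delta$. It is the orthogonal projection of $\xi$ onto a flat.
\end{proposition}
\begin{proof}
Put $a=\exp\xi$, so that $\g_a=\t^\kappa$ by (A2), and let $\rho=\dist(a,\Phi(M))$. For $\lambda\in\t^\kappa$ we have $\dist(a,\exp\lambda)\le|\lambda-\xi|$, and hence
\begin{equation}\label{eq:lower}
\exp\lambda\in\Phi(M)\ \Longrightarrow\ |\lambda-\xi|\ge\rho.
\end{equation}
The set $Z=\Phi^{-1}(B(a,\rho))$ is non-empty, and is connected by Proposition \ref{prop:balls}. Given $m\in Z$, write $\Phi(m)=\exp(\beta)a$ with $|\beta|=\rho$. For large $n$, the point $(m,\beta/n,\ldots,\beta/n)$ lies in $X$, and by \eqref{eq:length} it minimizes $E$. Lemma \ref{lem:estimate} shows that $\beta\in\g_m\cap\t^\kappa$. Thus $\Phi(m)=\exp\lambda$ with $\lambda=\xi+\beta\in\t^\kappa$.

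If $\lambda$ were outside $\Alc$, the hyperplane of some facet would strictly separate it from $\xi$. Its mirror image $\lambda'$ would satisfy $|\lambda'-\xi|<\rho$, and $\exp\lambda'\in\Phi(M)$ by (A3), contrary to \eqref{eq:lower}. So $\lambda=q(\Phi(m))$. This point of $\Delta$ has distance $\rho$ from $\xi$, and it is the orthogonal projection of $\xi$ onto the flat $\lambda+(\g_m\cap\t^\kappa)^\perp$.

By Lemma \ref{lem:flats}, the connected set $q(\Phi(Z))$ is therefore finite, and so consists of a single point $p(\xi)$. Finally, if $\lambda\in\Delta$ satisfies $|\lambda-\xi|\le\rho$, then $\exp\lambda\in\Phi(Z)$, whence $\lambda=p(\xi)$.
\end{proof}

\begin{theorem}\label{th:main}
Let $M$ be a compact, connected $G$-manifold, and let $\Phi\colon M\to G$ be of moment type. Then $\Phi$ has connected fibers, and $\Delta=q(\Phi(M))$ is a convex polytope.
\end{theorem}
\begin{proof}
Given $g\in G$, choose regular elements $a_k$ with $\dist(a_k,g)<4^{-k}$. The balls $B(a_k,2\cdot4^{-k})$ are nested, with intersection $\{g\}$. By Proposition \ref{prop:balls}, the fiber $\Phi^{-1}(g)$ is a nested intersection of compact connected sets, and so it is connected.

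The map $p\colon\on{int}(\Alc)\to\Delta$ is continuous, since $\Delta$ is compact and nearest points are unique. For each pair of distinct flats, choose a hyperplane containing the set where the two orthogonal projections agree. These finitely many hyperplanes cut $\Alc$ into convex polytopes $Q_1,\ldots,Q_l$ with non-empty interior. On the connected set $\on{int}(Q_j)$, no two of the projections agree at any point, so by continuity $p$ coincides there with a single one, $\pi_j$.

Orthogonal projections do not increase distances. Subdividing line segments along the $Q_j$, we see that the same holds for $p$. Hence $p$ extends to a $1$-Lipschitz map $p\colon\Alc\to\Delta$, equal to $\pi_j$ on $Q_j$. The extension still satisfies $|p(\xi)-\xi|=\dist(\xi,\Delta)$, so it is the identity on $\Delta$.

Now let $\xi$ lie on the segment between $\lambda,\lambda'\in\Delta$. Then
\[ |p(\xi)-\lambda|\le|\xi-\lambda|,\qquad|p(\xi)-\lambda'|\le|\xi-\lambda'|. \]
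These inequalities place $p(\xi)$ in two balls whose only common point is $\xi$. Thus $\xi=p(\xi)\in\Delta$, and $\Delta$ is convex. Since $\Delta=\bigcup_j\pi_j(Q_j)$, it is the convex hull of the finitely many points $\pi_j(v)$, where $v$ is a vertex of $Q_j$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:products} and \ref{th:qham}]
For Theorem \ref{th:products}, apply Theorem \ref{th:main} to the group $G^r$ and the map of Proposition \ref{prop:products}. For Theorem \ref{th:qham}, apply it to the moment map, using Proposition \ref{prop:qham}.
\end{proof}

\end{document}
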